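\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\on}{\text{ on }}

\begin{document}

\title{It\^o calculus along stopping times for fractional Brownian motion:\\ a phase transition in the Hurst index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that fractional Brownian motion with Hurst index $H\le 1/4$ obeys the classical It\^o formula along suitable partitions made of stopping times of its own filtration. The integral is a limit of ordinary left Riemann sums, and the quadratic variation can be any prescribed continuous adapted increasing process, including zero. The same holds for the stochastic heat equation at a fixed point in space.

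For $1/3\le H<1/2$, on the contrary, the quadratic variation diverges along every sequence of such partitions with vanishing mesh. We identify the exponent that governs this transition: stopping times can lower the order of variation below $1/H$ if the persistence exponent of the process given its past is larger than one, and cannot if it is smaller than one.

At order $1/H$ itself, the variation along stopping times is arbitrary for every $H\neq1/2$.
\end{abstract}

\section*{Introduction}

F\"ollmer \cite{follmer} proved It\^o's formula for an individual continuous path $S$ under a single hypothesis. If the sums of squared increments of $S$ along partitions $\pi_n$ with vanishing mesh converge to a continuous function $[S]^2$, then for all $f\in C^2(\R)$
\begin{equation}\label{eq:ito}
\lim_{n\to\infty}\sum_{[t_j,t_{j+1}]\in\pi_n} f'(S(t_j))\big(S(t_{j+1}\wedge t)-S(t_j\wedge t)\big)
=f(S(t))-f(S(0))-\frac12\int_0^t f''(S)\,\dd[S]^2 .
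\end{equation}
For a fractional Brownian motion $B$ with Hurst index $H<1/2$ the hypothesis fails along uniform partitions, and the sums in \eqref{eq:ito} diverge already for $f(x)=x^2$. Integration theories for $B$ therefore replace these sums by something else, such as symmetric quadrature rules \cite{gnrv} or the divergence operator \cite{cn}. Cont and Perkowski \cite{cp} showed that adding Taylor terms to the sums gives a pathwise calculus for all paths with a $p$-th variation, $p$ even. Their main example is $B$ with $H=1/p$.

All these statements depend on the partitions. Every continuous function has zero quadratic variation along some sequence \cite{freedman}. Davis, Ob\l\'oj and Siorpaes \cite{dos} showed that any increasing process is the quadratic variation of Brownian motion along some sequence of random partitions. Such partitions look into the future, so that the Riemann sums are not the gains of any trading strategy. For a semimartingale the ambiguity disappears once the partition points are required to be stopping times, and this is what makes It\^o's calculus canonical.

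It is natural to ask what this requirement leaves in the fractional case. Is the order $1/H$ forced, so that a higher order calculus is unavoidable? Is the variation of that order determined? As far as we know, only particular sequences have been studied. For uniform grids and their perturbations see \cite{rogers,cont26}. For level crossing partitions see the conjecture in \cite{cp} and the work of Das, \L ochowski, Matsuda and Perkowski \cite{dlmp}. In all these cases the order is $1/H$ and the variation is linear in time.

Here we consider all partitions made of stopping times, and find that the answer depends on $H$.
\begin{itemize}
\item For $H\le1/4$, every continuous adapted increasing process is the quadratic variation of $B$ along some sequence of such partitions, and likewise at any order in $(1,1/H)$ (Theorem~\ref{thm:main}). So \eqref{eq:ito} holds with ordinary non-anticipative Riemann sums, in a range that includes all the cases $p=4,6,\dots$ of \cite{cp}.
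\item For $0.312\le H\le0.89$, every variation of order less than $1/H$ diverges along every such sequence. More precisely, let $\theta(H)$ be the persistence exponent of $B$ conditioned on a typical past. The order $1/H$ is forced if $\theta(H)<1$, and for $H<1/2$ it can be lowered if $\theta(H)>1$ (Theorem~\ref{thm:transition}).
\item For every $H\ne1/2$, the variation of order $1/H$ along stopping times can be prescribed at will (Theorem~\ref{thm:critical}).
\end{itemize}
In particular, among the values $H=1/p$ with $p\ge2$ an integer, $H=1/3$ is the only one for which \eqref{eq:ito} cannot be obtained along stopping times.

The reason for the transition is as follows. As in \cite{freedman}, one can pass from one level to another at negligible cost by sampling the first hitting times of many intermediate levels. To do this without anticipation, one must announce in advance a level that the path is going to visit. If this is done $L$ times in each time interval of the length of the mesh, each announcement may only fail with probability $o(1/L)$. A failure means that the path stays on one side of the level for a long time. Unconditionally this has probability $L^{-(1-H)+o(1)}$, which is too large. But for small $H$ such long excursions are mostly foreseeable from the past, and log-concavity provides a level which avoids the foreseeable ones.

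\paragraph{Outline}
Section~\ref{sec:prelim} introduces optional partitions and the exponent $\theta(H)$. Section~\ref{sec:ito} proves the It\^o formula for $H\le1/4$. Section~\ref{sec:transition} establishes the phase transition, and Section~\ref{sec:critical} treats the order $1/H$. The Appendix contains a persistence estimate for the Riemann--Liouville process.

\section{Variation along stopping times}\label{sec:prelim}

\subsection{Optional partitions}

Fix $T>0$ and a continuous real process $X$ on $[0,\infty)$, adapted to a complete filtration $(\cF_t)$. An \emph{optional partition} $\pi$ of $[0,T]$ is a sequence of stopping times $0=\tau_0\le\tau_1\le\dots$ which is almost surely equal to $T$ from some index on. We write $|\pi|$ for its mesh and $\osc(X,\pi)$ for the largest oscillation of $X$ on one of its intervals. We set
\[
Q^q_\pi(t):=\sum_j|X(\tau_{j+1}\wedge t)-X(\tau_j\wedge t)|^q ,
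\]
and denote by $\omega$ the modulus of continuity of $X$ on $[0,T+1]$.

\begin{definition}
Let $q>1$. The process $X$ is \emph{$q$-flexible} if the following holds for every continuous adapted nondecreasing process $A$ with $A(0)=0$. There are optional partitions $\pi_1\subset\pi_2\subset\dots$ such that, almost surely, $|\pi_n|\to0$ and $Q^q_{\pi_n}\to A$ uniformly on $[0,T]$.
\end{definition}

In the notation of \cite{cp}, almost every path then belongs to $V_q(\pi)$ and $[X]^q=A$. It is enough to construct two extreme sequences.

\begin{lemma}\label{lem:glue}
Let $(\pi'_n)$ and $(\pi''_n)$ be optional partitions whose meshes tend to zero in probability. Assume that $Q^q_{\pi'_n}(T)\to0$ and that $Q^q_{\pi''_n}(t)-Q^q_{\pi''_n}(s)\to\infty$ for all $s<t$, in probability. Then $X$ is $q$-flexible.
\end{lemma}

\begin{proof}
Inserting $k$ points into a partition $\pi$ changes $Q^q_\pi$ by at most $2k\osc(X,\pi)^q$. Fix $m$. We may thus assume that both sequences contain the points $t_i=iT/m$. Put $t_{-1}=0$. Let $\sigma_i$ be the first point of $\pi''_n\cap[t_i,t_{i+1}]$ at which $Q^q_{\pi''_n}-Q^q_{\pi''_n}(t_i)$ is at least $A(t_i)-A(t_{i-1})$, and $\sigma_i=t_{i+1}$ if there is none. This is a stopping time. Use the points of $\pi''_n$ on $[t_i,\sigma_i]$ and those of $\pi'_n$ on $[\sigma_i,t_{i+1}]$.

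For the resulting optional partition, the sum over $[t_i,t_{i+1}]$ tends in probability to $A(t_i)-A(t_{i-1})$ as $n\to\infty$. The sums are monotone along partition points. Hence their uniform distance from $A$ is at most $\sup_{|t-s|\le 2T/m}|A(t)-A(s)|+o(1)$. A diagonal argument gives partitions with vanishing mesh and $Q^q\to A$ uniformly, in probability.

Finally, given $\pi_k$, insert its points into a member of this sequence which is so far out that the mesh or the error exceeds $2^{-k}$ with probability at most $2^{-k}$. Call the result $\pi_{k+1}$ and apply the Borel--Cantelli lemma.
\end{proof}

\subsection{Fractional Brownian motion given its past}

Let $B$ be a two-sided fractional Brownian motion with $\E B(t)^2=|t|^{2H}$, and let $p:=1/H$. We use the completed filtrations
\[
\cF_t=\sigma(B(s):0\le s\le t),\qquad \cG_t=\sigma(B(s):-\infty<s\le t).
\]
Flexibility of $B$ always refers to the smaller filtration $(\cF_t)$. For $q>p$, the sums $Q^q_\pi$ tend to zero with the mesh, by H\"older continuity. For $q<p$, the uniform partitions can serve as $(\pi''_n)$ in Lemma~\ref{lem:glue}, by scaling and the ergodic theorem.

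By the Mandelbrot--Van Ness representation \cite{mvn}, there is a Brownian motion $W$ whose increments generate $(\cG_t)$ and such that
\[
B(t+s)-B(t)=m_t(s)+R_t(s),\qquad R_t(s)=c_H\int_0^s(s-v)^{H-1/2}\,\dd W(t+v),\qquad s\ge0 .
\]
Here $m_t$ is $\cG_t$-measurable and $R_t$ is independent of $\cG_t$. We write $m=m_0$ and $R=R_0$. The process $R$ is the Riemann--Liouville process. Its Cameron--Martin space consists of the paths $h(s)=c_H\int_0^s(s-v)^{H-1/2}\gamma(v)\dd v$, with norm $\|h\|=\|\gamma\|_{L^2(0,\infty)}$. We fix a smooth function $h_0$ which vanishes near $0$ and equals $1$ on $[1,\infty)$. Then $\|h_0\|<\infty$, because the corresponding $\gamma$ is smooth and of order $v^{-H-1/2}$ at infinity.

We use the following standard facts; see \cite{bogachev,borell}. Let $\Phi$ be the normal distribution function.
\begin{itemize}
\item \emph{Shifts.} For Borel sets $E$ of paths,
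\begin{equation}\label{eq:shift}
\big|\Phi^{-1}\P(R+h\in E)-\Phi^{-1}\P(R\in E)\big|\le\|h\|.
\end{equation}
So a shift of norm at most $K$ turns a probability $x$ into at most $C_{K,\varepsilon}x^{1-\varepsilon}$, for any $\varepsilon>0$.
\item \emph{Log-concavity.} A Gaussian measure $\nu$ satisfies $\nu(E)\nu(E')\le\nu(\frac12E+\frac12E')^2$ for convex sets $E,E'$.
\item \emph{Isoperimetry.} If $\nu(E)\ge1/2$, the Cameron--Martin neighbourhood of $E$ of radius $x$ has measure at least $\Phi(x)$.
\item \emph{Slepian's lemma.} For fixed variances, the probability that a centred Gaussian process stays below a given curve increases with the covariances. In particular, if the covariances are nonnegative, two such events on two time intervals are positively correlated.
\end{itemize}

Molchan \cite{molchan} proved that $\P(B\le1\on[0,L])=L^{-(1-H)+o(1)}$ as $L\to\infty$. It follows that
\begin{equation}\label{eq:molchan}
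\P(B\le0\on[1,L])=L^{-(1-H)+o(1)} .
\end{equation}
For the upper bound apply Slepian's lemma to $[0,1]$ and $[1,L]$. For the lower bound shift by $h_0$.

The next lemma shows that conditional probabilities given the past are concentrated. Its first step is the argument of Helson and Szeg\H{o} \cite{hs}.

\begin{lemma}\label{lem:conc}
Let $E$ be a Borel set of paths on $[0,\infty)$ with $0<\P(B\in E)<1$. Let $M$ be a median of $\Psi:=\Phi^{-1}(\P(B\in E\mid\cG_0))$. Then $M$ is finite. For $H=1/2$ we have $\Psi=M$, and otherwise
\[
\P(\pm(\Psi-M)>x)\le\Phi(-x|\tan\pi H|),\qquad x\ge0 .
\]
\end{lemma}

\begin{proof}
Let $H\neq1/2$ and $b=1-2H$. For test functions $f,g$ put $B(f)=\int f\dd B$, so that $\E[B(f)B(g)]=c\int F(z)|z|^b\dd z$ with $F=\hat f\,\overline{\hat g}$. Suppose that $f$ is supported in $(-\infty,0)$ and $g$ in $(0,\infty)$. Then $F$ extends analytically to the upper half-plane and decays rapidly there, whence $\int F(z)(-iz)^b\dd z=0$.

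On the real line $(-iz)^b=|z|^be^{\mp i\alpha}$ with $\alpha=\pi b/2$, and $|1-e^{\mp i\alpha}\cos\alpha|=|\sin\alpha|=|\cos\pi H|$. Subtract $\cos\alpha$ times the vanishing integral and apply the Cauchy--Schwarz inequality. This gives
\[
|\E[B(f)B(g)]|\le|\cos\pi H|\,\|B(f)\|_{L^2}\|B(g)\|_{L^2}.
\]
Thus $\E[B(g)\mid\cG_0]$ carries at most the fraction $\cos^2\pi H$ of the variance of $B(g)$. In other words, the covariance form of $m$ is at most $\cot^2\pi H$ times that of $R$. So every $h$ in the Cameron--Martin unit ball of $m$ satisfies $\|h\|\le|\cot\pi H|$.

By \eqref{eq:shift}, $\Psi$ is a function of $m$ that changes by at most $x|\cot\pi H|$ under Cameron--Martin shifts of $m$ of norm $x$. Isoperimetry, applied to $\{\Psi\le M\}$ and $\{\Psi\ge M\}$, gives the estimate. It also shows that $M=\pm\infty$ would force $\P(B\in E)\in\{0,1\}$.
\end{proof}

\subsection{The quenched persistence exponent}

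\begin{definition}
Let $\varphi_L:=\P(B\le0\on[1,L]\mid\cG_0)$, and let $\bar\varphi_L$ be its smallest median. The \emph{quenched persistence exponent} of $B$ is
\[
\theta(H):=\limsup_{L\to\infty}\frac{-\log\bar\varphi_L}{\log L}.
\]
\end{definition}

We also put $\varpi_L:=\P(R\le0\on[1,L])$. The Appendix shows that
\begin{equation}\label{eq:RL}
\text{if }H\le1/4,\text{ there is }\beta>1\text{ such that }\varpi_L<L^{-\beta}\text{ for all large }L .
\end{equation}

\begin{proposition}\label{prop:theta}\leavevmode
\begin{enumerate}
\item[(i)] $\theta(H)\le(1-H)/\sin^2\pi H$. In particular $\theta(H)<1$ for $0.312\le H\le0.89$.
\item[(ii)] $\theta(H)>1$ for $H\le1/4$.
\item[(iii)] If $\theta'>\theta(H)$, there is $\kappa>0$ with $\P(\varphi_L<L^{-\theta'})\le L^{-\kappa}$ for all large $L$. If $0<\theta'<\theta(H)$, there is $\kappa>0$ with $\P(\varphi_L>L^{-\theta'})\le L^{-\kappa}$ along a sequence $L\to\infty$.
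\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Psi_L=\Phi^{-1}(\varphi_L)$ and $M_L=-\Phi^{-1}(\bar\varphi_L)$. By \eqref{eq:molchan}, $M_L\to\infty$. Since $-\log\Phi(-x)\sim x^2/2$, we have $\theta(H)=\limsup M_L^2/(2\log L)$.

(i) Let $N,N'$ be standard normal variables, independent of each other and of $B$. By Lemma~\ref{lem:conc}, $\Psi_L+M_L$ is stochastically dominated by $|N'\cot\pi H|$. Therefore
\[
\E\varphi_L=\P(N\le\Psi_L)\le2\Phi(-M_L\sin\pi H).
\]
Comparing with \eqref{eq:molchan} gives the bound.

(ii) For a fixed path $f$, log-concavity gives $\P(R+f\le0\on[1,L])\,\P(R-f\le0\on[1,L])\le\varpi_L^2$. As $m$ has a symmetric law, $\varphi_L\le\varpi_L$ with probability at least $1/2$. Now use \eqref{eq:RL}.

(iii) Each of the two events requires $\Psi_L$ to be at distance at least $c\sqrt{\log L}$ from its median. In the first case this holds for all large $L$, and in the second along a sequence realizing the upper limit. Apply Lemma~\ref{lem:conc}.
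\end{proof}

\section{It\^o's formula for $H\le1/4$}\label{sec:ito}

\subsection{Sampling along predictable levels}

We first turn predictions of levels into partitions. We allow some predictions to be withheld, which will be useful in Section~\ref{sec:transition}.

\begin{lemma}\label{lem:ladder}
Let $X$ be continuous and adapted, $q>1$ and $0<r<\delta<T\wedge1$. For each $k\ge0$ with $t_k:=\delta+kr<T$, let $y_k$ be an $\cF_{t_k}$-measurable random variable and let $U_k\in\cF_{t_k}$. Let $\Omega_0$ be the event that, for every such $k$, either $U_k$ occurs or $X$ takes the value $y_k$ during $[t_k+r,t_k+\delta]$. Then there is an optional partition $\pi$ with $|\pi|\le\delta$ and
\[
Q^q_\pi(T)\le3\,\omega(\delta)^q+\omega(r)^q\sum_k\mathbf 1_{U_k}\qquad\text{on }\Omega_0 .
\]
\end{lemma}

\begin{proof}
Choose an integer $N$ with $(T/r)N^{1-q}\le1$. The first interval of $\pi$ is $[0,\sigma_0]$, where $\sigma_0=\delta$. We continue in stages. Suppose that $\sigma_j<T$ and $t_k\le\sigma_j<t_{k+1}$, so that $y_k$ and $U_k$ are known at time $\sigma_j$. On $U_k$ put $\sigma_{j+1}=t_{k+1}\wedge T$. Otherwise put
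\[
\sigma_{j+1}=\inf\{t\ge t_{k+1}:X(t)=y_k\}\wedge(t_k+\delta)\wedge T .
\]
In this second case add to $\pi$ the first hitting times after $\sigma_j$ of the levels
\[
X(\sigma_j)+\tfrac iN\,(y_k-X(\sigma_j)),\qquad i=1,\dots,N,
\]
as far as they occur before $\sigma_{j+1}$. All these points are stopping times, and $|\pi|\le\delta$. Each index $k$ is used at most once, so there are at most $T/r$ stages.

A stage of the first kind contributes at most $\omega(r)^q$. Consider a stage of the second kind, on $\Omega_0$. We have $|y_k-X(\sigma_j)|\le\omega(\delta)$, and by continuity the $N$ levels are reached in order. These steps contribute at most $N^{1-q}\omega(\delta)^q$. Unless the stage is cut off at $T$, it ends with $X(\sigma_{j+1})=y_k$, so its remaining increment is zero. The interval $[0,\delta]$ and the last interval of $\pi$ contribute at most $\omega(\delta)^q$ each.
\end{proof}

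The following lemma is the key to choosing the levels. Whatever the predicted mean of a Gaussian process, some level is missed with at most twice the persistence probability of the centred process.

\begin{lemma}\label{lem:level}
Let $Y$ be a continuous centred Gaussian process on a compact interval $J$, and let $\P(Y\le0\on J)<\eta<1$. For $f\in C(J)$ put
\[
y(f):=\sup\Big\{y:\P\big(\max_J(f+Y)<y\big)\le\eta\Big\}.
\]
Then $y(\cdot)$ is continuous, and $f+Y$ misses the value $y(f)$ on $J$ with probability at most $2\eta$.
\end{lemma}

\begin{proof}
The map $y(\cdot)$ is monotone and commutes with the addition of constants, so it is $1$-Lipschitz. Put
\[
u(y)=\P(Y<y-f\on J),\qquad v(y)=\P(Y>y-f\on J)=\P(Y<f-y\on J).
\]
By the intermediate value theorem, $y$ is missed with probability $u(y)+v(y)$. The midpoint of a path below $y-f$ and a path below $f-y$ is negative. So log-concavity gives $u(y)v(y)\le\eta^2$ for all $y$.

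Since $u$ is left-continuous, $u(y(f))\le\eta$. For $y>y(f)$ we have $u(y)>\eta$ and hence $v(y)\le\eta$. Since $v$ is right-continuous, $v(y(f))\le\eta$.
\end{proof}

We want to observe $B$ only from time $0$ on. The unobserved past has a harmless effect.

\begin{lemma}\label{lem:past}
Let $H<1/2$ and $\delta>0$. There is a finite $\cG_0$-measurable random variable $Z$ such that, for every $t\ge\delta$,
\[
B(t+s)=\hat m_t(s)+g_t(s)+R_t(s),\qquad 0<s\le\delta .
\]
Here $\hat m_t$ is continuous and $\cF_t$-measurable, $g_t$ is $\cG_0$-measurable, and $\|g_t\|\le Z$.
\end{lemma}

\begin{proof}
Yaglom's prediction formula \cite{yaglom,np} states that, for $H<1/2$,
\[
\E[B(t+s)\mid\cG_t]=\frac{\cos\pi H}{\pi}\int_0^\infty\frac{s^{H+1/2}}{u^{H+1/2}(s+u)}\,B(t-u)\,\dd u .
\]
Let $\hat m_t(s)$ be the contribution of $u\le t$, and $g_t(s)$ that of $u>t$. A direct integration shows that
\[
\frac{s^{H+1/2}}{u^{H+1/2}(s+u)}=(H+\tfrac12)\int_0^s(s-v)^{H-1/2}(u+v)^{-H-3/2}\,\dd v .
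\]
Hence $g_t(s)=c_H\int_0^s(s-v)^{H-1/2}\gamma_t(v)\dd v$, where
\[
|\gamma_t(v)|\le C\int_0^\infty(\delta+w)^{-H-3/2}|B(-w)|\,\dd w .
\]
The right hand side has finite mean and does not depend on $t$ or $v$. Setting $\gamma_t=0$ beyond $\delta$ gives the claim.
\end{proof}

\subsection{Convergence of ordinary Riemann sums}

\begin{theorem}[Prescribed variation below order $1/H$]\label{thm:main}
If $H\le1/4$, then $B$ is $q$-flexible for every $q\in(1,1/H)$.
\end{theorem}

\begin{proof}
Fix a small $\delta$, and let $r=\delta/L$ with $L$ large. By scaling and \eqref{eq:RL}, Lemma~\ref{lem:level} applies to $R$ on $J=[r,\delta]$ with $\eta=L^{-\beta}$. In Lemma~\ref{lem:ladder} take $U_k=\emptyset$ and $y_k=y(\hat m_{t_k})$, which is $\cF_{t_k}$-measurable.

Given $\cG_{t_k}$, the path $\hat m_{t_k}+R_{t_k}$ misses $y_k$ on $J$ with probability at most $2L^{-\beta}$. Fix $\beta'\in(1,\beta)$ and $K>0$. By \eqref{eq:shift}, on $\{Z\le K\}$ the path $B(t_k+\cdot)$ misses $y_k$ on $J$ with conditional probability at most $C_KL^{-\beta'}$. There are at most $TL/\delta$ indices $k$, so
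\[
\P(\Omega_0^c)\le\P(Z>K)+C_K\,\frac T\delta\,L^{1-\beta'} .
\]
Choosing first $K$ and then $L$, we can make this smaller than $\delta$. Lemma~\ref{lem:ladder} then gives an optional partition with mesh at most $\delta$ such that $Q^q_\pi(T)\le3\omega(\delta)^q$ with probability at least $1-\delta$. Letting $\delta\to0$ produces the sequence $(\pi'_n)$ required in Lemma~\ref{lem:glue}.
\end{proof}

Taking $q=2$ and applying F\"ollmer's theorem path by path, we obtain the following.

\begin{corollary}[It\^o's formula along stopping times]\label{cor:ito}
Let $H\le1/4$, and let $A$ be continuous, adapted and nondecreasing with $A(0)=0$. There is a refining sequence of partitions $\pi_n=(\tau^n_j)_j$, made of stopping times of $B$, with the following property. Almost surely $|\pi_n|\to0$ and, for all $f\in C^2(\R)$ and $t\le T$,
\[
\lim_{n\to\infty}\sum_jf'(B(\tau^n_j))\big(B(\tau^n_{j+1}\wedge t)-B(\tau^n_j\wedge t)\big)
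=f(B(t))-f(0)-\frac12\int_0^tf''(B(s))\,\dd A(s).
\]
\end{corollary}

\begin{remark}{\em
For $A=0$ this is the classical chain rule, and for $A(t)=t$ it is the Brownian It\^o formula. For $A(t)=t^{2H}$, and smooth $f$ of moderate growth, the right hand side is the extended Skorokhod integral $\int_0^tf'(B)\delta B$ of Cheridito and Nualart \cite{cn}. This integral is therefore a limit of gains of self-financing strategies with finitely many trades, and no Wick product is needed. Since almost every path has a quadratic variation along $(\pi_n)$, the functional It\^o formula of \cite{cf} applies as well.}
\end{remark}

The argument is not specific to fractional Brownian motion. For the next example, deterministic partitions lead to a change of variable formula in law, with midpoint sums and an independent Brownian correction \cite{bs}.

\begin{corollary}[Stochastic heat equation]
Let $u$ solve $\partial_tu=\partial_x^2u+\dot W$ on $\R_+\times\R$, with space-time white noise and $u(0,\cdot)=0$. In the filtration of the noise, $X(t)=u(t,0)$ is $q$-flexible for all $q\in(1,4)$. In particular, Corollary~\ref{cor:ito} holds for $X$.
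\end{corollary}

\begin{proof}
The process $X(t+\cdot)$ is the sum of a continuous $\cF_t$-measurable path and an independent copy of $X$. The covariance of $X$ is proportional to $\sqrt{s+s'}-\sqrt{|s-s'|}$. Let $\chi$ be the correlation function \eqref{eq:chi} below. The correlation of $X(1)$ and $X(e^\tau)$ is
\[
\cosh(\tau/2)^{1/2}-\sinh(\tau/2)^{1/2}=\chi(2\tau)/\cosh(\tau/2)^{1/2}\le\chi(2\tau).
\]
Slepian's lemma and \eqref{eq:molchan} give $\P(X\le0\on[1,L])\le L^{-3/2+o(1)}$; comparisons of this kind go back to \cite{krug}. The proof of Theorem~\ref{thm:main} now applies with $Z=0$. Uniform partitions can serve as $(\pi''_n)$, because $X$ has a nonzero quartic variation on every interval \cite{swanson}.
\end{proof}

\section{A phase transition}\label{sec:transition}

We now show that $\theta(H)$ decides whether stopping times can lower the order of variation.

\begin{theorem}[Phase transition]\label{thm:transition}\leavevmode
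\begin{enumerate}
\item[(i)] If $H<1/2$ and $\theta(H)>1$, there is $q_0<p$ such that $B$ is $q$-flexible for all $q\in(q_0,p)$.
\item[(ii)] If $\theta(H)<1$ and $0<q<p$, there are $C,\kappa>0$ with the following property. For every partition $\pi$ of $[0,T]$ made of $(\cG_t)$-stopping times, and all $K,a>0$,
\begin{equation}\label{eq:rigid}
\P\big(Q^q_\pi(T)\le K,\ \osc(B,\pi)\le a\big)\le C\Big(\frac{(K+a^q)\,a^{p-q}}{T}\Big)^{\kappa}.
\end{equation}
In particular $Q^q_{\pi_n}(T)\to\infty$ in probability along every sequence of optional partitions whose mesh tends to zero in probability.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (i)]
We predict that the path will return to its current level, unless the past makes this too uncertain. Choose $\eta>0$ with $1+3\eta<\theta(H)$. By Proposition~\ref{prop:theta}(iii), there are $\kappa>0$ and a sequence $L\to\infty$ with $\P(\varphi_L>L^{-1-3\eta})\le L^{-\kappa}$. Fix $\delta$, put $r=\delta/L$, and take $y_k=B(t_k)$ in Lemma~\ref{lem:ladder}.

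Let $\psi_k$ be the conditional probability, given $\cG_{t_k}$, that $B(t_k+\cdot)$ misses $y_k$ on $[r,\delta]$. By stationarity, scaling and symmetry, $\psi_k$ is at most the sum of two variables distributed as $\varphi_L$. Let $\hat\psi_k$ be the same conditional probability for the path $\hat m_{t_k}+R_{t_k}$. It is $\cF_{t_k}$-measurable. Put $U_k=\{\hat\psi_k>L^{-1-\eta}\}$.

By \eqref{eq:shift}, for fixed $K$ and large $L$ the following holds on $\{Z\le K\}$: on $U_k$ we have $\psi_k>2L^{-1-3\eta}$, and off $U_k$ we have $\psi_k\le L^{-1-\eta/2}$. Therefore
\[
\P(\Omega_0^c,\,Z\le K)\le\frac T\delta L^{-\eta/2},\qquad
\E\Big[\sum_k\mathbf 1_{U_k};\,Z\le K\Big]\le\frac{2T}\delta L^{1-\kappa}.
\]
Almost surely $\omega(r)=O(r^{H-\varepsilon})$ for every $\varepsilon>0$. So if $qH>1-\kappa$, then $\omega(r)^q\sum_k\mathbf 1_{U_k}\to0$ in probability as $L\to\infty$. Letting $L\to\infty$ and then $\delta\to0$, we conclude from Lemmas~\ref{lem:ladder} and~\ref{lem:glue}, with $q_0=\max\{1,(1-\kappa)p\}$.
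\end{proof}

\begin{proof}[Proof of (ii)]
We show that the distance from the path to its last sampled value cannot be small for a large part of the time.

\emph{Step 1: escapes are not too rare.} Consider the set of paths
\[
E_L=\{w: w\ge-1/2\on[0,1],\ w\ge1\on[1,L]\}.
\]
The covariances of $R$ are nonnegative, so Slepian's lemma gives
\[
\P(B\in E_L\mid\cG_0)\ge\P(B\ge-1/2\on[0,1]\mid\cG_0)\;\P(B-h_0\ge0\on[1,L]\mid\cG_0).
\]
Let $\varepsilon>0$. By Lemma~\ref{lem:conc}, the first factor is at least $L^{-\varepsilon}$ outside an event of polynomially small probability. By \eqref{eq:shift}, the second is at least a constant times the power $1+\varepsilon$ of a variable distributed as $\varphi_L$. Proposition~\ref{prop:theta}(iii) therefore yields $\theta'<1$, $\kappa_1>0$ and $L_0>1$ such that
\begin{equation}\label{eq:escape}
\P\big(\P(B\in E_L\mid\cG_0)<L^{-\theta'}\big)\le L^{-\kappa_1},\qquad L\ge L_0 .
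\end{equation}

\emph{Step 2: counting escapes.} For $t\in[\tau_j,\tau_{j+1})$ put
\[
G(t)=B(t)-B(\tau_j),\qquad V(t)=\sum_{i<j}|B(\tau_{i+1})-B(\tau_i)|^q .
\]
Both processes are adapted. Fix $b>0$, let $r=b^p$, and define
\[
D_t=\{b\le G(t)<2b,\ V(t)\le K\}\in\cG_t,\qquad
E_{L,t}=\big\{b^{-1}(B(t+r\,\cdot)-B(t))\in E_L\big\}.
\]
Let $S$ be the random set of times $t\in[0,T)$ at which $D_t\cap E_{L,t}$ occurs. If $t\in S\cap[\tau_j,\tau_{j+1})$, then
\[
B-B(\tau_j)\ge b/2\on[t,t+Lr],\qquad B-B(\tau_j)\ge2b\on[t+r,t+Lr].
\]
By the second inequality, two points of $S$ in the same partition interval cannot be at a distance between $r$ and $Lr$. So each subinterval of length at most $Lr$ of a partition interval meets $S$ in measure at most $r$. The partition intervals longer than $Lr$ thus contribute at most $2T/L$ to the measure of $S$.

Now let $[\tau_j,\tau_{j+1})$ have length at most $Lr$ and meet $S$. Then $V(\tau_j)\le K$, and by the first inequality the increment over this interval is at least $b/2$. There are at most $K(2/b)^q+1$ such intervals. Altogether,
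\begin{equation}\label{eq:count}
\frac1T\int_0^T\P(D_t\cap E_{L,t})\,\dd t\le x+\frac2L,\qquad x:=\frac{b^p}{T}\big(K(2/b)^q+1\big).
\end{equation}

\emph{Step 3: summing over scales.} By stationarity, scaling and \eqref{eq:escape},
\[
\P(D_t)\le L^{-\kappa_1}+L^{\theta'}\,\P(D_t\cap E_{L,t}).
\]
If $x\le1/L_0$, take $L=1/x$ and use \eqref{eq:count}. With $\kappa=\min\{\kappa_1,1-\theta'\}$ we get
\[
\frac1T\int_0^T\P(D_t)\,\dd t\le Cx^\kappa .
\]
For $x>1/L_0$ this holds trivially with a larger $C$. By symmetry the same bound holds with $-G$ in place of $G$. We sum over $b=2^{-i}a$, $i\ge0$, for which $x\le2^{q-i(p-q)}(K+a^q)a^{p-q}/T$. This gives
\[
\frac1T\,\E\,\mathrm{Leb}\{t<T:0<|G(t)|\le a,\ V(t)\le K\}\le C\Big(\frac{(K+a^q)a^{p-q}}T\Big)^\kappa .
\]
Almost surely $B$ spends zero time at every level, since $\iint\mathbf 1_{\{B(s)=B(t)\}}\dd s\,\dd t=0$. Hence $G(t)\neq0$ for almost every $t$. On the event in \eqref{eq:rigid}, the set above therefore has measure $T$, and \eqref{eq:rigid} follows.
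\end{proof}

Recall that the Riemann sum for $\int_0^T B\,\dd B$ along $\pi$ equals $\frac12(B(T)^2-Q^2_\pi(T))$. Combining Theorem~\ref{thm:transition}(ii) with Proposition~\ref{prop:theta}(i), we obtain the counterpart of Corollary~\ref{cor:ito}.

\begin{corollary}
For $0.312\le H<1/2$, and in particular for $H=1/3$, the left Riemann sums for $\int_0^TB\,\dd B$ tend to $-\infty$ in probability along every sequence of optional partitions with vanishing mesh.
\end{corollary}

\begin{remark}{\em
We have not shown that $\theta$ crosses the value $1$ only once between $H=1/4$ and $H=0.312$, and Theorem~\ref{thm:transition} does not cover the case $\theta(H)=1$. For $H>1/4$ with $\theta(H)>1$ we do not determine the smallest attainable order, and for $H>0.89$ we do not know the sign of $\theta(H)-1$. Our constructions use the intermediate value theorem, and we leave the multidimensional case open.}
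\end{remark}

\section{Variation of order $1/H$}\label{sec:critical}

Even when the order is forced, the value of the variation is not. The proof uses the fact, also exploited in Rogers' construction of arbitrage \cite{rogers}, that at every scale the past occasionally predicts a large move.

\begin{theorem}[Prescribed variation of order $1/H$]\label{thm:critical}
The process $B$ is $p$-flexible if and only if $H\neq1/2$.
\end{theorem}

\begin{proof}
For $H=1/2$ the quadratic variation along optional partitions is always $t$; see \cite{dos}. Let $H\ne1/2$ and $\mathcal H_t=\sigma(B(u):-1\le u\le t)$. A \emph{rule} is an $(\mathcal H_t)$-optional partition $\pi$ of $[0,1]$ whose \emph{cost} $\E Q^p_\pi(1)$ is finite. Let $c_-$ and $c_+$ be the infimum and the supremum of all costs.

Take a rule of cost $c$ and an integer $n$. For each $k\ge1$, apply the rule to the process $n^H(B((k+\cdot)/n)-B(k/n))$ to subdivide $[k/n,(k+1)/n]$. The resulting points are $(\cF_t)$-stopping times, and the mesh is at most $1/n$. By scaling and the ergodic theorem, the sum of $p$-th powers over the blocks contained in $[s,t]$ converges to $c(t-s)$ in $L^1$. By monotonicity the convergence is uniform for $s,t$ in a bounded set. In view of Lemma~\ref{lem:glue}, it suffices to prove that $c_-=0$ and $c_+=\infty$.

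Let $\sigma\le1$ be an $(\mathcal H_t)$-stopping time with $\E\sigma>0$. Form a new rule from $0$, $\sigma$, $1$, and the points of the above blocks which start after $\sigma$ and lie in $[0,1]$. As $n\to\infty$ its cost tends to $\E|B(\sigma)|^p+c\,(1-\E\sigma)$. Letting $c$ tend to $c_-$, or to $c_+$ if this is finite, we find
\begin{equation}\label{eq:wald}
c_-\le\frac{\E|B(\sigma)|^p}{\E\sigma}\le c_+ .
\end{equation}

Write $B(1/2)=\mu_1+\varepsilon_1$ and $B(1)=\mu_2+\varepsilon_2$, where $\mu_1,\mu_2$ are the conditional means given $\mathcal H_0$. The Gaussian vector $(\mu_1,\mu_2)$ is nondegenerate. Indeed, if $a\mu_1+b\mu_2=0$, then taking covariances with $B(-u)$ shows that
\[
(a+b)u^{2H}-a(u+\tfrac12)^{2H}-b(u+1)^{2H}
\]
is constant on $(0,1)$. As $2H\ne1$, the singularity at $u=0$ forces $a+b=0$, and then $a=0$.

For $\sigma=\mathbf 1_{\{\mu_2\ge K\}}$, the ratio in \eqref{eq:wald} is at least $K^p$ by Jensen's inequality. Thus $c_+=\infty$.

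Next let $\Gamma=\{\mu_1\ge K,\ -2K\le\mu_2\le-K\}$, which has positive probability. Put $\sigma=0$ off $\Gamma$. On $\Gamma$ let $\sigma$ be the first zero of $B$ in $[1/2,1]$, or $1$ if there is none. Then $\E\sigma\ge\P(\Gamma)/2$. On $\Gamma$ we have $|B(\sigma)|\le2K+|\varepsilon_2|$, and $B(\sigma)=0$ unless $\max_i|\varepsilon_i|\ge K$. Since $(\varepsilon_1,\varepsilon_2)$ is independent of $\Gamma$, the ratio in \eqref{eq:wald} is at most
\[
2\,\E\big[(2K+|\varepsilon_2|)^p;\ \max_i|\varepsilon_i|\ge K\big],
\]
which tends to zero as $K\to\infty$. Thus $c_-=0$.
\end{proof}

\section*{Appendix: persistence of the Riemann--Liouville process}

Aurzada and Kilian \cite{ak} showed that the persistence exponent of $R$ tends to infinity as $H\to0$. This gives \eqref{eq:RL} for $H$ small enough. To reach $H=1/4$ we compare $R$ with a time-changed fractional Brownian motion.

\begin{proof}[Proof of \eqref{eq:RL}]
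Let $\rho_H(\tau)$ be the correlation of $R(1)$ and $R(e^{-\tau})$. The corresponding correlation for the fractional Brownian motion $B^{1/4}$ of index $1/4$ is
\begin{equation}\label{eq:chi}
\chi(\tau)=\cosh(\tau/4)-\tfrac12\big(2\sinh(\tau/2)\big)^{1/2}.
\end{equation}
It suffices to find $\lambda>4/3$ with $\rho_H(\tau)\le\chi(\lambda\tau)$ for all $\tau\geq0$. For then Slepian's lemma and \eqref{eq:molchan} give
\[
\varpi_L\le\P(B^{1/4}\le0\on[1,L^\lambda])=L^{-3\lambda/4+o(1)} .
\]

Both correlations are Laplace transforms. With $x=e^{-\tau}$, the binomial series gives
\[
\rho_H(\tau)=2Hx^{1/2}\int_0^1(1-v)^{H-1/2}(1-xv)^{H-1/2}\dd v=\sum_{n\ge0}(w_n-w_{n+1})x^{n+1/2},
\]
where $w_n=\prod_{i<n}\frac{i+1/2-H}{i+1/2+H}$. Thus $\rho_H(\tau)=\E e^{-\tau\xi}$, where $\xi$ takes values in $\frac12+\mathbb N_0$ and $\P(\xi\ge n+\frac12)=w_n$. As $w_n$ decreases in $H$, we have $\rho_H\le\rho_{1/4}$ for $H\le1/4$. From now on $H=1/4$.

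Let $u_k=\binom{2k}k4^{-k}$ and $z_k=(4k-1)/3$. Expanding the square root in \eqref{eq:chi} shows that $\chi(4\tau/3)=\E e^{-\tau\zeta}$. Here $\zeta=1/3$ with probability $1/2$, and $\zeta=z_k$ with probability $(u_{k-1}-u_k)/2$ for $k\ge1$. We claim that
\begin{equation}\label{eq:order}
\E[\zeta\wedge z]\le\tfrac23\sqrt z\le\E[\xi\wedge z],\qquad z\ge1/2 .
\end{equation}

For $n\ge1$ and $z\in[n-\frac12,n+\frac12]$ we have $\E[\xi\wedge z]=w_n(z+n)$. Indeed, both sides have slope $w_n$, they agree at $z=1/2$, and the right hand side is continuous at the junctions. Hence $\E[\xi\wedge z]\ge2w_n\sqrt{nz}$. Now $w_1=1/3$, and $nw_n^2$ is strictly increasing because
\[
(n+1)(n+\tfrac14)^2-n(n+\tfrac34)^2=\tfrac1{16}.
\]
This proves the second inequality in \eqref{eq:order}, with a constant $b>2/3$ in place of $2/3$ when $z\ge3/2$.

The function $z\mapsto\E[\zeta\wedge z]$ is linear between the atoms of $\zeta$, so by concavity of the square root it is enough to check the first inequality at the atoms. It is clear at $1/3$. At $z_k$ we have $\E[\zeta\wedge z_k]=\frac23\sum_{j<k}u_j=\frac43ku_k$, so we need $12k^2u_k^2\le4k-1$. This is an equality for $k=1$. Moreover $k^2u_k^2/(4k-1)$ is decreasing, because $(k+1)u_{k+1}=(k+\frac12)u_k$ and
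\[
(k+\tfrac12)^2(4k-1)-k^2(4k+3)=-\tfrac14 .
\]
This proves \eqref{eq:order}. For $z\le1/2$ we trivially have $\E[\zeta\wedge z]\le z=\E[\xi\wedge z]$.

Since $1-\E e^{-\tau\xi}=\tau^2\int_0^\infty e^{-\tau z}\E[\xi\wedge z]\dd z$, and likewise for $\zeta$, we obtain
\[
\chi(4\tau/3)-\rho_{1/4}(\tau)\ge(b-\tfrac23)\,\tau^2\int_{3/2}^\infty e^{-\tau z}\sqrt z\,\dd z\ge c\sqrt\tau,\qquad0<\tau\le8\log2,
\]
for some $c>0$. On the same interval $|\chi(\lambda\tau)-\chi(4\tau/3)|\le C(\lambda-\frac43)\sqrt\tau$ for $\lambda\in[\frac43,\frac32]$, by \eqref{eq:chi}. For $\tau\ge8\log2$ and such $\lambda$,
\[
\chi(\lambda\tau)\ge\tfrac12e^{-3\tau/8}\ge e^{-\tau/2}\ge\rho_{1/4}(\tau).
\]
So any $\lambda>4/3$ close enough to $4/3$ has the required property.
\end{proof}

\end{document}
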